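\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\err}{\textup{err}}
\newcommand{\Ep}{E_{\textup{per}}}
\newcommand{\bg}{\overline{\gamma}}
\newcommand{\bE}{\overline{E}}
\newcommand{\sLV}{\sigma_{\textup{LV}}}
\newcommand{\sSL}{\sigma_{\textup{SL}}}
\newcommand{\sSV}{\sigma_{\textup{SV}}}
\newcommand{\bSL}{\overline{\sigma}_{\textup{SL}}}
\newcommand{\bSV}{\overline{\sigma}_{\textup{SV}}}
\newcommand{\step}[1]{\medskip\noindent{\bf $\circ$ #1}}

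\begin{document}

\title[Homogenization of drops on a rough surface]{A Short Proof of Quantitative Homogenization for Drops on a Rough Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A liquid drop of prescribed volume rests on a solid which is periodically rough at a small scale $\e$. Feldman and Kim proved, by way of a regularity theory for the contact line, that energy minimizing drops approach a spherical cap at an algebraic rate. We give a short proof which needs no such theory. It rests on one inequality, valid for all sets of finite perimeter, which bounds the rough surface energy from below by the homogenized energy of the part of the set above a height of order $\e$. The estimates also improve: the energy error is $O(\e)$, and uniform convergence holds outside a boundary layer of thickness $O(\e)$.
\end{abstract}

\maketitle

\section{Introduction}

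Let a solid, a liquid $L$ and a vapor $V$ share the space $\R^{d+1}$, $d\geq 1$, whose points we write as $(x,z)\in\R^d\times\R$. The solid is
\[
S_\e=\{(x,z): z\leq \e\phi(x/\e)\},
\]
where $\phi\in C^1(\R^d)$ is $\Z^d$-periodic, $\max\phi=0$ and $\min\phi=-M$. The liquid has volume $\Vol$ and is confined to a container $\Omega=\overline U\times\R$ with bounded cross section. At equilibrium it minimizes the interfacial energy in $\Omega$,
\begin{equation}\label{eq:phys}
\mathcal E_\e(L)=\sLV|\partial L\cap\partial V|+\sSL|\partial L\cap\partial S_\e|+\sSV|\partial V\cap\partial S_\e| ,
\end{equation}
where the three surface tensions are positive constants. We use the sign convention of \cite{FK} for the Young angle, and we assume partial wetting:
\[
\gamma:=\cos\theta_Y=\frac{\sSL-\sSV}{\sLV}\in(-1,1).
\]

\medskip

As $\e\to0$ the solid behaves like the half-space $\{z\leq0\}$ with effective tensions $\bSL$ and $\bSV$, which are given by two cell problems (Section~\ref{sec:cell}). Let $\overline{\mathcal E}$ be the resulting energy. Its volume constrained minimizers are the horizontal translates of a spherical cap $L_0$, whose contact angle satisfies $\cos\overline\theta_Y=(\bSL-\bSV)/\sLV$. We assume that this cap fits in the container.

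\medskip

The main theorem of Feldman and Kim \cite[Theorems 2 and 7.2]{FK} estimates the distance from a minimizer of \eqref{eq:phys} to such a cap. We prove it in the following stronger form. The dependence of the constants on the volume and the container is made explicit in Section~\ref{sec:hom}.

\begin{mainthm}[see Theorem~\ref{thm:precise}]\label{thm:main}
Let $\e$ be small and let $L_\e$ be a volume constrained minimizer of \eqref{eq:phys}. There is $x\in\R^d$ for which the following hold.
\begin{enumerate}[(i)]
\item \textup{(Energy)} $|\mathcal E_\e(L_\e)-\overline{\mathcal E}(L_0)|\leq C\e$.
\item \textup{(Measure)} $|L_\e\Delta(L_0+x)|\leq C\e^{1/2}$.
\item \textup{(Boundary layer)} For every $h$ between $C\e$ and half the height of $L_0$,
\[
d_H\big(L_\e\cap\{z\geq h\},\,(L_0+x)\cap\{z\geq h\}\big)\leq C\e^{\frac1{2(d+1)}}.
\]
\end{enumerate}
\end{mainthm}

In \cite[Theorem 7.2]{FK} and its proof the three errors are $\e^{1-o(1)}$, $\e^{\alpha-o(1)}$ and $\e^{\alpha/(d+1)-o(1)}$, for some $\alpha\in(0,1/2]$. The boundary layer there is much thicker than $\e$; for $d=2$ it is $\e^{(3+2\alpha)/9-o(1)}$. Remark~\ref{rem:compare} compares the statements in detail.

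\medskip

The difficulty is the lower bound for the energy. The cell problems describe regions which are entirely wet or entirely dry, and the contact line of $L_\e$ could a priori pass through most of the cells. In \cite{FK} this is ruled out by partial regularity of minimal surfaces, covering arguments and an iteration over scales. A separate De Giorgi iteration then gives non-degeneracy near the solid.

\medskip

We do not estimate the contact line at all. Given any set, we add the indicator functions of its lattice translates and pass to the level sets of the sum. These are periodic, and their total energy per cell is at most the energy of the original set. The lower bound thus becomes a question about a single cell. In a single cell, a set which is neither full nor empty at a given height has lateral boundary at that height, and a layer of bounded thickness collects enough of this area to pay for the mixing of the two phases. The result is Proposition~\ref{prop:key}, a lower bound with no error term. Applied to the whole drop it gives (i) and (ii). Applied to a piece of the drop it gives (iii).

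\subsection{Literature}
The cell problems and the qualitative homogenization theory are due to Alberti and DeSimone \cite{AD}. Flat, chemically patterned surfaces were treated by Caffarelli and Mellet \cite{CM} in the periodic case and by Mellet and Nolen \cite{MN} in the random case. The closest work is \cite{FK}, and we know of no other proof of its main theorem. For local minimizers and hysteresis, which are not considered here, see \cite{LFO} and its references.

\medskip

Several ingredients are borrowed. The passage from energy to measure to Hausdorff distance follows \cite{CM,FK}. The test set in Lemma~\ref{lem:angle} is the one in \cite[Proposition 3.9]{FK}, and the differential inequality in Section~\ref{sec:density} is De Giorgi's classical device. Convexification by the coarea formula was used for periodic surface energies by Chambolle and Thouroude \cite{CT}, and for the present cell problem by Cacace, Chambolle, DeSimone and Fedeli \cite{CCDF}. Averaging over lattice translates is standard for convex cell formulas. To our knowledge Proposition~\ref{prop:key} is new.

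\medskip

Apart from textbook facts about $BV$ functions \cite{AFP,Maggi}, we quote one result: the stability of spherical caps on a flat homogeneous plane (Theorem~\ref{thm:stab}). It involves no roughness, and \cite{FK} quotes the corresponding estimate from \cite{CM} for the same purpose. No result of \cite{FK} is used. We do not revisit its separate theorem on the Wenzel and Cassie--Baxter states, and our argument relies on periodicity in an essential way.

\subsection{Outline of the paper}
Section~\ref{sec:notation} defines the energy and records two operations on sets. Section~\ref{sec:cell} introduces the cell problems and proves the lower bound. Section~\ref{sec:vol} estimates the energy of minimizers, and Section~\ref{sec:density} proves a density estimate down to height $C\e$. The main theorem is stated precisely and proved in Section~\ref{sec:hom}.

\section{Notations and background material}\label{sec:notation}

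\subsection{Constants and basic sets}
We put $n=d+1$. The letters $C,c$ denote positive \emph{universal} constants, meaning that they depend only on $d$, $\gamma$ and $\phi$. Lebesgue measure in $\R^d$ or $\R^n$ is written $|\cdot|$. A \emph{cell} is a set $\e(k+Y)$ with $k\in\Z^d$ and $Y=[0,1)^d$. For $A\subset\R^d$ we set
\[
N_\e(A)=\{x:\operatorname{dist}(x,A)\leq\sqrt d\,\e\}.
\]
This set contains every cell whose closure meets $A$.

\subsection{Sets of finite perimeter}
A set $F\subset\R^n$ of locally finite perimeter is identified with its points of density one. Its reduced boundary is $\partial^*F$, with outer normal $\nu=(\nu_x,\nu_z)$. We write $F[t]\subset\R^d$ for the trace of $F$ \emph{from above} on the plane $\{z=t\}$. For almost every $t$ this is the ordinary slice.

\subsection{The interfacial energy}
A \emph{configuration} is a set $F\subset\R^n\setminus S_\e$ of locally finite perimeter in $\R^n$. Its normalized energy is the signed measure
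\[
E_\e(F,A)=\Per(F,A\setminus S_\e)+\gamma\,\Hd(\partial^*F\cap\partial S_\e\cap A).
\]
We abbreviate $E_\e(F)=E_\e(F,\R^n)$ and $E=E_1$. The precise meaning of \eqref{eq:phys} is
\begin{equation}\label{eq:physnorm}
\mathcal E_\e(L)=\sLV E_\e(L)+\sSV\Hd(\partial S_\e\cap\Omega).
\end{equation}
Thus contact with the wall of the container is charged as liquid-vapor interface. The two energies have the same minimizers.

\medskip

The measure $E_\e(F,\cdot)$ is at most $\Hd$ restricted to $\partial^*F$, and it is negative only on $\partial S_\e$. On a plane $\{z=t\}$ with $t\geq0$, its density is $\gamma\one_{F[t]}$ at points of the solid and $|\one_{F[t]}-f^-|$ elsewhere, where $f^-$ is the trace of $\one_F$ from below. Since $|\gamma|\leq1$, we have the following property.
\begin{equation}\label{eq:trace}
\parbox{0.85\textwidth}{If $F$ is modified in $\{z>t\}$, $t\geq 0$, then its energy in $\{z\leq t\}$ changes by at most the measure of the set on which $F[t]$ changes.}
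\end{equation}

\begin{lem}[Sorting]\label{lem:sort}
Let $F_1,\dots,F_N$ be configurations, and let $G_j$ be the set of points which lie in at least $j$ of them. Then, as measures,
\[
\sum_j E_\e(G_j,\cdot)\leq\sum_i E_\e(F_i,\cdot).
\]
In particular $E_\e(F_1\cup F_2,\cdot)+E_\e(F_1\cap F_2,\cdot)\leq E_\e(F_1,\cdot)+E_\e(F_2,\cdot)$.
\end{lem}

\begin{proof}
Let $v=\sum_i\one_{F_i}=\sum_j\one_{G_j}$. In the open set $\R^n\setminus S_\e$, the coarea formula and the triangle inequality give
\[
\sum_j\Per(G_j,\cdot)=|Dv|\leq\sum_i\Per(F_i,\cdot).
\]
On $\partial S_\e$, both sides of the claim have density $\gamma$ times the trace of $v$, because the trace is linear.
\end{proof}

\begin{lem}[Stretching]\label{lem:stretch}
Let $F$ be a configuration of finite perimeter, $t\geq0$ and $\tau>0$. Obtain $F'$ by applying the map $(x,z)\mapsto(x,t+\tau(z-t))$ to the part of $F$ above height $t$. Then
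\[
E_\e(F')\leq E_\e(F)+(\tau-1)_+\Per(F,\{z>t\}).
\]
Moreover $|F'|=|F|+(\tau-1)|F\cap\{z>t\}|$, and $F'\subset\Omega$ if $F\subset\Omega$.
\end{lem}

\begin{proof}
The energy in $\{z\leq t\}$ is unchanged, by \eqref{eq:trace}. Above height $t$ the area element is multiplied by $(\tau^2|\nu_x|^2+\nu_z^2)^{1/2}\leq\max\{\tau,1\}$. The last two claims are clear.
\end{proof}

\section{The Cell Problems}\label{sec:cell}

For a $\Z^d$-periodic configuration at scale $\e=1$, let $\Ep(F)=E(F,Y\times\R)$. The dry and wet cell problems are the following infima over such configurations:
\[
a_0=\inf\{\Ep(F):F\subset\{z\leq0\}\},\qquad a_1=\inf\{\Ep(F):F\supset\{z>0\}\}.
\]
We will not need minimizers. With $\rho=\int_Y\sqrt{1+|D\phi|^2}\,dx$, the effective coefficients are
\begin{equation}\label{eq:effective}
\bSV=\sLV a_0+\sSV\rho,\qquad \bSL=\sLV a_1+\sSV\rho,\qquad \bg:=\cos\overline\theta_Y=a_1-a_0 .
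\end{equation}
Remark~\ref{rem:squares} checks that this agrees with the definition in \cite{FK}. The normalized homogenized energy of a set $\Lambda\subset\{z>0\}$ is
\[
\bE(\Lambda)=\Per(\Lambda,\{z>0\})+\bg\,|\Lambda[0]| .
\]

\begin{lem}\label{lem:angle}
The effective contact angle is non-degenerate: $|\bg|<1$.
\end{lem}

The next proposition is the main step of the paper. Its hypotheses include no minimality and no regularity.

\begin{prop}\label{prop:key}
There is a universal $T\geq1$ with the following property. If $K$ is a finite union of cells and $F\subset K\times\R$ is a configuration, then
\begin{equation}\label{eq:layer}
E_\e(F,\{z\leq T\e\})\geq a_0|K|+\bg\,|F[T\e]| .
\end{equation}
Consequently, if $F$ has finite volume and perimeter, then
\begin{equation}\label{eq:key}
E_\e(F)\geq a_0|K|+\bE(F^\uparrow),\qquad\text{where } F^\uparrow:=(F-T\e e_n)\cap\{z>0\}.
\end{equation}
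\end{prop}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
Suppose that $\gamma\geq0$. Then all energies are nonnegative and the empty set has energy zero, so $a_0=0\leq a_1$. Since $D\phi=0$ on $\{\phi=0\}$, there is $\delta>0$ such that $\gamma\sqrt{1+|D\phi|^2}<1$ on $\{\phi\geq-\delta\}$, a set of positive measure. Testing with $Z=\{z>\max(\phi(x),-\delta)\}$ gives
\[
a_1\leq|Y\cap\{\phi<-\delta\}|+\int_{Y\cap\{\phi\geq-\delta\}}\gamma\sqrt{1+|D\phi|^2}\,dx<1 .
\]
If $\gamma<0$ we exchange liquid and vapor. The energy of $F$ with coefficient $\gamma$ is $\gamma\rho$ plus the energy of $\R^n\setminus(S_1\cup F)$ with coefficient $-\gamma$, and the two cell problems trade places. Hence $\bg$ is an odd function of $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By scaling we may take $\e=1$.

\step{Periodic sets.} Let $G$ be a periodic configuration, viewed in $\mathbb T^d\times\R$ with $\mathbb T^d=\R^d/\Z^d$. For $t\geq0$ put
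\[
e(t)=E(G,\mathbb T^d\times(-\infty,t]),\qquad m(t)=|G[t]|\in[0,1],\qquad w(t)=a_0+\bg\, m(t)-e(t).
\]
We claim that $w(T)\leq0$ for a universal $T$.

For $0\leq s<t$ let $\Gamma=\partial^*G\cap\{s<z\leq t\}$. There is no solid above height zero, so the divergence theorem gives
\begin{equation}\label{eq:increments}
e(t)-e(s)=\Hd(\Gamma),\qquad m(t)-m(s)=-\int_\Gamma\nu_z\,d\Hd .
\end{equation}
In particular $e+m$ and $e-m$ are nondecreasing. The sets $G\cap\{z\leq0\}$ and $G\cup\{z>0\}$ are admissible in the two cell problems. By \eqref{eq:trace}, the inequalities
\[
e+m\geq a_0,\qquad e+(1-m)\geq a_1
\]
therefore hold at $t=0$, and by monotonicity they hold for all $t\geq0$. They can be rewritten as $w\leq(1+\bg)m$ and $w\leq(1-\bg)(1-m)$. Hence
\begin{equation}\label{eq:wbound}
w\leq2\min\{m,1-m\}\leq1 .
\end{equation}

By the Cauchy--Schwarz inequality, $1+\bg\nu_z\geq\sqrt{1-\bg^2}\,|\nu_x|$. Combining this with \eqref{eq:increments} and slicing horizontally, we get
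\begin{equation}\label{eq:wdecay}
w(s)-w(t)=\int_\Gamma(1+\bg\nu_z)\,d\Hd\geq\sqrt{1-\bg^2}\int_s^t\Per_{\mathbb T^d}(G[\tau])\,d\tau .
\end{equation}
So $w$ is nonincreasing. Suppose that $w(T)>0$. Then $w>0$ on $[0,T]$, and \eqref{eq:wbound} shows that $0<m<1$ there. The isoperimetric inequality on $\mathbb T^d$ and \eqref{eq:wbound} give
\[
\Per_{\mathbb T^d}(G[\tau])\geq c\min\{m(\tau),1-m(\tau)\}^{1-1/d}\geq c\,w(\tau)^{1-1/d}.
\]
For $d=1$ this says that a nontrivial subset of the circle has a boundary point. By \eqref{eq:wdecay} and Lemma~\ref{lem:angle}, $(w^{1/d})'\leq-c$ almost everywhere in $(0,T)$. Since $w^{1/d}$ is nonincreasing, $1\geq w(0)^{1/d}\geq cT$. This is false for a large universal $T$, and the claim follows.

\step{General sets.} Let $K$ consist of $N=|K|$ cells. The periodic function
\[
v(x,z)=\sum_{k\in\Z^d}\one_F(x+k,z)
\]
takes values in $\{0,\dots,N\}$. Its level sets $G_j=\{v\geq j\}$, $1\leq j\leq N$, are periodic configurations, and $\sum_j|G_j[T]\cap Y|=|F[T]|$. Let $A=Y\times(-\infty,T]$. The lattice translates of $A$ partition $\{z\leq T\}$, and only finitely many translates of $F$ come near $A$. By Lemma~\ref{lem:sort} and the periodic case,
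\[
E(F,\{z\leq T\})=\sum_{k\in\Z^d}E(F-k,A)\geq\sum_{j=1}^NE(G_j,A)\geq Na_0+\bg\,|F[T]| .
\]
This is \eqref{eq:layer}. Adding $\Per(F,\{z>T\})$ to both sides gives \eqref{eq:key}.
\end{proof}

\begin{rem}\label{rem:squares}
In \cite{FK} the cell problems are posed over large squares, with no periodicity and no charge on the lateral boundary. The limits are the same. Indeed, consider the infimum of $E(F,(0,R)^d\times\R)$, $R\in\mathbb N$, over all configurations which are empty ($i=0$) or full ($i=1$) in $\{z>0\}$. Periodic competitors show that it is at most $a_iR^d$. Conversely, cutting $F$ off outside the square adds at most $2d(M+T)R^{d-1}$ to its energy below height $T$. So \eqref{eq:layer} shows that the infimum is at least $a_iR^d-CR^{d-1}$.
\end{rem}

\section{Volume Constrained Minimizers and their Energy}\label{sec:vol}

Let $U\subset\R^d$ be bounded and open, with piecewise smooth boundary. Let $L=L_\e$ be any minimizer of $E_\e$ among configurations contained in $\Omega=\overline U\times\R$ with volume $\Vol$. Let
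\[
L_0=B_{\rho_0}(0,\bg\rho_0)\cap\{z>0\},\qquad |L_0|=\Vol ,
\]
and let $H=(1+\bg)\rho_0$ be the height of this cap. As in \cite{FK}, we assume that $U$ contains a disk of radius $\rho_0$, so that $L_0+x_0\subset\Omega$ for some $x_0\in\R^d$. Errors will be measured by the dimensionless quantity
\[
\err=\err(\e):=\Vol^{-1}\e|U|+\Vol^{-d/n}|N_\e(\partial U)| .
\]
For small $\e$ we have $|N_\e(\partial U)|\leq C\e\,\mathcal H^{d-1}(\partial U)$, so $\err=O(\e)$.

\medskip

In this section and the next we rescale so that $\Vol=1$, and we assume that $\err$ is below a small universal constant. Since $|U|\geq c$, we have $\e\leq C\err$. The following is the outside result mentioned in the introduction.

\begin{thm}[Pascale and Pozzetta {\cite[Theorem 1.1]{PP}}]\label{thm:stab}
Let $|\bg|<1$. There is $c=c(d,\bg)>0$ such that, for every $\Lambda\subset\{z>0\}$ of finite perimeter and volume $v\in(0,\infty)$,
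\[
\bE(\Lambda)\geq v^{d/n}\,\bE(L_0)\Big(1+c\,v^{-2}\min_{x\in\R^d}\big|\Lambda\Delta(v^{1/n}L_0+x)\big|^2\Big).
\]
\end{thm}

Kreutz and Schmidt \cite{KS} independently derived an estimate of this kind from the quantitative Wulff inequality \cite{FMP}. For the same sets $\Lambda$, the divergence theorem gives $|\Lambda[0]|\leq\Per(\Lambda,\{z>0\})$, and so
\begin{equation}\label{eq:coercive}
\bE(\Lambda)\geq(1-|\bg|)\Per(\Lambda,\{z>0\}).
\end{equation}
In particular $\bE(L_0)$ is a positive universal constant.

\medskip

Fix sets which are admissible for $a_0$ and $a_1$ and come within $\e$ of the infima. Let $P_0$ and $P_1$ be their dilations by the factor $\e$. For every finite union of cells $K$ we then have
\begin{equation}\label{eq:correctors}
E_\e(P_i,K\times\R)\leq(a_i+\e)|K|,\qquad i=0,1 .
\end{equation}

\begin{prop}[Convergence of the energy]\label{prop:energy}
The minimizer $L$ satisfies
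\begin{gather}
\big|E_\e(L)-a_0|U|-\bE(L_0)\big|\leq C\err,\label{eq:energy}\\
1-C\err\leq|L^\uparrow|\leq1,\qquad \bE(L^\uparrow)\leq\bE(L_0)+C\err,\qquad \Per(L,\{z>T\e\})\leq C.\label{eq:upper}
\end{gather}
\end{prop}

\begin{proof}
1. We first construct a competitor. Let $D$ be the open base disk of $L_0+x_0$. Let $K_1$ be the union of the cells whose closures lie in $D$, and let $K_0$ be the union of those whose closures lie in $U\setminus\overline D$. Define
\[
F=(L_0+x_0)\cup\bigcup_{i=0,1}\Big(P_i\cap\big(K_i\times(-\infty,0]\big)\Big).
\]
The set $N=N_\e(\partial U\cup\partial D)$ has measure at most $C\err$ and contains $\overline U\setminus(K_0\cup K_1)$. Every face of $\partial K_i$ is a face of a cell contained in $N$, so $\e\,\mathcal H^{d-1}(\partial K_i)\leq C\err$.

Near each point of $\operatorname{int}K_i\times(-\infty,0]$ the set $F$ coincides with $P_i$, and \eqref{eq:correctors} bounds its energy there. The rest of $\partial^*F\cap\{z\leq0\}$ lies in
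\[
\big((\partial K_0\cup\partial K_1)\times[-M\e,0]\big)\cup\big((\overline D\setminus K_1)\times\{0\}\big),
\]
which has area at most $C\err$. Therefore
\begin{align*}
E_\e(F)&\leq\Per(L_0,\{z>0\})+a_1|D|+a_0(|U|-|D|)+C\err\\
&=a_0|U|+\bE(L_0)+C\err .
\end{align*}
The part of $F$ above height zero has volume $1$, and the part below has volume at most $M\e|U|\leq1/2$. Lemma~\ref{lem:stretch}, with $t=0$ and some $\tau\in[1/2,1]$, brings the total volume to $1$ without raising the energy. By minimality,
\begin{equation}\label{eq:competitor}
E_\e(L)\leq a_0|U|+\bE(L_0)+C\err .
\end{equation}

2. Let $K$ be the union of the cells meeting $\overline U$, so that $0\leq|K|-|U|\leq\err$. The volume of $L$ below height $T\e$ is at most $(M+T)\e|U|$, which gives the first estimate in \eqref{eq:upper}. By Theorem~\ref{thm:stab}, \eqref{eq:key} and \eqref{eq:competitor},
\[
\bE(L_0)-C\err\leq|L^\uparrow|^{d/n}\bE(L_0)\leq\bE(L^\uparrow)\leq E_\e(L)-a_0|K|\leq\bE(L_0)+C\err .
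\]
This proves \eqref{eq:energy} and the second estimate in \eqref{eq:upper}. The third follows from \eqref{eq:coercive}.
\end{proof}

\section{Non-degeneracy near the solid surface}\label{sec:density}

To pass from measure to Hausdorff distance we must exclude thin spikes of liquid. We do so at all heights above $C\e$. For $y=(x_1,z_1)$ write
\[
\Box_r=x_1+(-r,r)^d,\qquad Q_r(y)=\Box_r\times(z_1-r,z_1+r).
\]

\begin{prop}[Density estimate]\label{prop:density}
There are universal $C_1,\kappa,r_1>0$ such that every point $y=(x_1,z_1)\in L$ with $z_1\geq C_1\e$ satisfies
\[
|L\cap Q_r(y)|\geq(\kappa r)^n\qquad\text{for }0<r\leq r_1 .
\]
\end{prop}

The idea is to remove the liquid near $y$, except for the part which belongs to the dry state $P_0$. Proposition~\ref{prop:key} measures the energy saved. The competitor is a subset of $L$, so the wall of the container plays no role.

\begin{proof}
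Let $t=T\e$ and $r_*=z_1-t$. We require $C_1\geq T+1$, so that $r_*\geq\e$. The constants $C,c$ below do not depend on $C_1$. For $0<r\leq r_1\leq1$ put
\[
m(r)=|L\cap Q_r(y)\cap\{z>t\}| .
\]
This function is positive and Lipschitz. Define
\[
\begin{array}{lll}
W=Q_r(y), & \eta=0 & \text{if } r<r_*,\\[1mm]
W=\Box_r\times(-\infty,z_1+r),\quad & \eta=\e r^{d-1}\quad & \text{if } r>r_* .
\end{array}
\]
In both cases $W$ agrees with $Q_r(y)$ above height $t$. We compare $L$ with the two sets
\[
F=(L\setminus W)\cup(L\cap P_0),\qquad G=(L\cup P_0)\cap W .
\]

\step{Cutting.} For almost every $r$ we have
\[
\Hd(\partial^*L\cap\partial W)=0,\qquad m'(r)=\Hd(L\cap\partial W\cap\{z>t\}).
\]
Fix such an $r$. Inside $W$ the sets $F$ and $G$ equal $L\cap P_0$ and $L\cup P_0$, so Lemma~\ref{lem:sort} applies there. Outside $\overline W$ they equal $L$ and $\emptyset$. On $\partial W\cap\{z>t\}$ each of them has energy $m'(r)$. The set $\partial W\cap\{-M\e\leq z\leq t\}$ has area at most $C\eta$. Adding these contributions,
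\begin{equation}\label{eq:cut}
E_\e(F)+E_\e(G)\leq E_\e(L)+E_\e(P_0,W)+2m'(r)+C\eta .
\end{equation}

\step{The energy saved.} We claim that
\begin{equation}\label{eq:saved}
E_\e(G)\geq E_\e(P_0,W)+c\,m(r)^{d/n}-C\eta .
\end{equation}
If $r<r_*$, then $E_\e(P_0,W)=0$ and $E_\e(G)=\Per(G)$, so this is the isoperimetric inequality. If $r>r_*$, let $K$ be the union of the cells meeting $\Box_r$. Since $\e\leq r\leq1$, both $|K\setminus\Box_r|$ and $\e|K|$ are at most $C\eta$. The energy measure is negative only on $\partial S_\e$, so \eqref{eq:correctors} gives
\[
E_\e(P_0,W)\leq E_\e(P_0,K\times\R)+C|K\setminus\Box_r|\leq a_0|K|+C\eta .
\]
On the other hand $|G^\uparrow|=m(r)$, so \eqref{eq:key} and Theorem~\ref{thm:stab} give
\[
E_\e(G)\geq a_0|K|+\bE(G^\uparrow)\geq a_0|K|+c\,m(r)^{d/n}.
\]
Together these prove \eqref{eq:saved}.

\step{Restoring the volume.} We have $F\subset L$ and $|L\setminus F|\leq m(r)+C\eta$. For small $r_1$, \eqref{eq:upper} gives
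\[
|F\cap\{z>t\}|\geq\tfrac12,\qquad \Per(F,\{z>t\})\leq\Per(L,\{z>t\})+\Hd(\partial Q_r(y))\leq C .
\]
So stretching $F$ above height $t$ by a factor $\tau\leq1+2|L\setminus F|$ restores its volume to $1$. By Lemma~\ref{lem:stretch} and the minimality of $L$,
\begin{equation}\label{eq:restore}
E_\e(L)\leq E_\e(F)+Cm(r)+C\eta .
\end{equation}

\step{The differential inequality.} Combining \eqref{eq:cut}, \eqref{eq:saved} and \eqref{eq:restore}, we find
\[
c\,m^{d/n}\leq2m'+Cm+C\eta .
\]
Since $m\leq2r\,m^{d/n}$, the term $Cm$ is absorbed on the left when $r_1$ is small. Thus $f=m^{1/n}$ satisfies, with universal $\kappa$ and $C_2$,
\[
f'\geq2\kappa-C_2\,\eta f^{-d}\qquad\text{almost everywhere in }(0,r_1).
\]
For $r<r_*$ we have $\eta=0$, so $f(r)\geq2\kappa r$ for $r\leq\min\{r_*,r_1\}$. If $r>r_*$ and $f(r)\geq\kappa r$, then
\[
C_2\,\eta f^{-d}\leq\frac{C_2\,\e}{\kappa^d r_*}\leq\frac{C_2}{\kappa^d(C_1-T)}\leq\kappa ,
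\]
provided $C_1$ is large. So if $r_*<r_1$, the function $f(r)-\kappa r$ is positive at $r_*$ and is nondecreasing for as long as it stays positive. It is therefore positive up to $r_1$.
\end{proof}

\section{Homogenization and the boundary layer}\label{sec:hom}

We return to a general volume, in the setting of Section~\ref{sec:vol}. By \eqref{eq:effective}, the homogenized energy of any translate of $L_0$ lying in $\Omega$ is
\begin{equation}\label{eq:homphys}
\overline{\mathcal E}(L_0)=\sLV\big(\bE(L_0)+a_0|U|\big)+\sSV\,\rho\,|U| .
\end{equation}

\begin{thm}\label{thm:precise}
There are universal $c_0$ and $C$ such that the following holds whenever $\err(\e)\leq c_0$. For every volume constrained minimizer $L_\e$ there is $x\in\R^d$ such that
\begin{enumerate}[(i)]
\item $|\mathcal E_\e(L_\e)-\overline{\mathcal E}(L_0)|\leq C(\sLV+\sSV)\,\Vol^{d/n}\,\err(\e)$;
\item $|L_\e\Delta(L_0+x)|\leq C\,\Vol\;\err(\e)^{1/2}$;
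\item for every $h\in[C\e,H/2]$,
\[
d_H\big(L_\e\cap\{z\geq h\},\,(L_0+x)\cap\{z\geq h\}\big)\leq C\,\Vol^{1/n}\,\err(\e)^{\frac1{2n}} .
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
The error in \cite[Theorem 7.2]{FK} is
\[
\err_{\rm FK}=\big(\Vol^{-1}|U|+\Vol^{-d/n}\mathcal H^{d-1}(\partial U)\big)\,r_0(\e),
\]
where $r_0(\e)=C\e\exp\big(C|\log(\Vol^{-1/n}\e)|^{1/2}\big)$. That theorem bounds the normalized distances in (ii) and (iii) by $C\err_{\rm FK}^{\alpha}$ and $C\err_{\rm FK}^{\alpha/n}$, the latter at the height
\[
h_0=C\,\Vol^{(1-\beta)/n}\,\e^\beta\,\err_{\rm FK}^{(1-\beta)\alpha/n},\qquad \beta=\frac{2d}{(d+1)(d+2)} .
\]
Here $\alpha\in(0,1/2]$ is an exponent for which spherical caps are stable in $L^1$. For small $\e$ we have $\err\leq C\err_{\rm FK}$ and $C\e\leq h_0\leq H/2$. So Theorem~\ref{thm:precise} implies that theorem for every $\alpha\in(0,1/2]$, and (i) implies the energy estimate of \cite[Theorem 2]{FK}.

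The informal summary \cite[Theorem 2(iii)]{FK} prints the Hausdorff exponent as $\alpha$, while the precise theorem to which it refers, and the proof, have $\alpha/n$. The stability exponent is only asserted to exist there, and it may always be decreased. Hence the printed form also follows from Theorem~\ref{thm:precise}, with the admissible value $\alpha=1/(2n)$. A Hausdorff rate $\e^{1/2}$ is proved neither in \cite{FK} nor here.
\end{rem}

\subsection{The proof of the theorem}
By scaling we take $\Vol=1$, and we write $L=L_\e$.

\step{Energy.} Counting cells gives $\big|\Hd(\partial S_\e\cap\Omega)-\rho|U|\big|\leq C\err$. So (i) follows from \eqref{eq:physnorm}, \eqref{eq:homphys} and \eqref{eq:energy}.

\step{Measure.} Let $v=|L^\uparrow|$. By \eqref{eq:upper} and Theorem~\ref{thm:stab}, there is $x\in\R^d$ with
\[
|L^\uparrow\Delta(v^{1/n}L_0+x)|\leq C\err^{1/2}.
\]
The cap $L_0$ is convex and its closure contains the origin. Hence $v^{1/n}L_0\subset L_0$, and the difference has volume $1-v$. The part of $L$ below height $T\e$ also has volume $1-v$. Shifting back up by $T\e$, we obtain
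\[
|L\Delta(L_0+x)|\leq2(1-v)+C\err^{1/2}+|L_0\Delta(L_0+T\e e_n)|\leq C\err^{1/2},
\]
which is (ii).

\step{Hausdorff distance.} Let $C_1\e\leq h\leq H/2$ and $Z=(L_0+x)\cap\{z\geq h\}$. This set is convex, with $|Z|\geq c$ and diameter at most $C$. By (ii) we can choose $r=C\err^{1/(2n)}$ so that both $(\kappa r)^n$ and $r^n|Z|$ exceed $|L\Delta(L_0+x)|$. If $c_0$ is small, then $r<\min\{r_1,H/2\}$.

Let $y\in Z$. The set $y+r(Z-y)$ lies in $Z$ and has volume $r^n|Z|$, so it contains a point of $L$. Thus $y$ is within $Cr$ of $L\cap\{z\geq h\}$.

Conversely, let $y\in L\cap\{z\geq h\}$. By Proposition~\ref{prop:density}, the cube $Q_r(y)$ contains a point $y'$ of $L_0+x$, and the height of $y'$ exceeds $h-r$. If $y'\notin Z$, move it a fraction $2r/H$ of the way to the apex of the cap. This raises it by at least $r$, so it lands in $Z$, and it travels at most $Cr$. Thus $y$ is within $Cr$ of $Z$. This proves (iii), and with it Theorem~\ref{thm:main}. \qed

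\begin{rem}
The proof also covers bounded periodic tensions $\sSL(x/\e)$ and $\sSV(x/\e)$ with $\sup|\gamma|<1$. The products $\sSV\rho$ and $\gamma\rho$ become integrals over one period of $\partial S_1$, and only Lemma~\ref{lem:angle} needs a different argument. Choose $\delta$ there so that $\sup|\gamma|\,\sqrt{1+|D\phi|^2}<1$ on $\{\phi\geq-\delta\}$, and let $Z$ be the test set of that lemma, so that $\Ep(Z)<1$. Let $F$ be admissible for $a_0$. The set $F\cap Z$ wets the solid only over $\{\phi\geq-\delta\}$, and its free perimeter is at least the projected area of its wetted set. Hence $\Ep(F\cap Z)\geq0$, and Lemma~\ref{lem:sort} gives $a_1\leq\Ep(F\cup Z)\leq\Ep(F)+\Ep(Z)$. So $\bg\leq\Ep(Z)<1$, and exchanging the phases gives $\bg>-1$.
\end{rem}

\end{document}
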